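\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\def\al{\alpha}
\def\Om{\Omega}
\def\Nx{\nabla}
\def\Dx{\Delta}
\def\eb{\varepsilon}
\def\R{\mathbb{R}}
\def\La{\Lambda}
\def\vp{\varphi}
\def\dv{\operatorname{div}}
\def\curl{\operatorname{curl}}
\def\Re{\operatorname{Re}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\W{\mathcal{W}}
\def\HH{\mathcal{H}}
\def\ip#1#2{\langle #1,#2\rangle}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Attractors of unbounded dimension for the 3D NSV equations]
{Global Attractors of Unbounded Dimension for the 3D Navier-Stokes-Voight Equations with Smooth Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

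\begin{document}

\begin{abstract}
We show that the number of degrees of freedom of the three-dimensional Navier-Stokes-Voight equations cannot be bounded in terms of the viscosity, the domain and the size of the force alone. Fix the viscosity and an integer $\ell$. For every small value of the regularization length $\al$ we construct a time-periodic force on the torus, bounded in $C^\ell$ in space and time independently of $\al$, for which the global attractor has dimension at least $\al^{-c}$, with $c=c(\ell)>0$. Data assimilation by nudging can also fail when all wave numbers up to $\al^{-c}$ are observed. The proof starts from the recent smoothly forced blow-up for the Navier-Stokes equations and turns its centrifugal instability into a periodic orbit with many unstable directions.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The subject of this paper is the three-dimensional Navier-Stokes-Voight (NSV; also spelled Voigt) system
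\begin{equation}\label{nsv}
v_t-\nu\Dx v-\al^2\Dx v_t+(v\cdot\Nx)v+\Nx p=h(x,t),\qquad \dv v=0,
\end{equation}
on the torus $\Om=(\R/2\pi\mathbb Z)^3$. The velocity $v$ and the force $h$ have zero mean, $\nu>0$ is the viscosity, and $\al>0$ is a length.

Oskolkov \cite{Osk} studied \eqref{nsv} as a model of a viscoelastic fluid and proved global well-posedness. Cao, Lunasin and Titi \cite{CLT} proposed it, with small $\al$, as a substitute for the Navier-Stokes (NS) equations in computations. Kalantarov and Titi \cite{KT} estimated the dimension of its global attractor for steady forces, and the number of its determining modes for bounded time-dependent forces. Their dimension bound has order $\al^{-6}$ as $\al\to0$. It was improved in \cite{CG}, \cite{IZ} and \cite{IKZ}; for example, \cite{IZ} gives the order $\al^{-3/2}$ at fixed Grashof number. The volume contraction method behind these results applies equally to time-periodic forces, with constants independent of the period (see \cite{CV}). It is pointed out in \cite{IKZ} that no lower bounds were known.

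The basic question is whether the dependence on $\al$ is real. In two dimensions it is not, since the bounds converge to those for the NS equations \cite{IZ}. In three dimensions the Landau-Lifshitz count of degrees of freedom (see \cite{CFMT}) involves only the viscosity, the size of the domain and the energy dissipation rate. It suggests a bound that is uniform in $\al$, at least for smooth forces.

We prove that there is no such bound. For fixed $\nu$ and every integer $\ell\ge0$ there are constants $C,c>0$ such that, for all small $\al$, some smooth time-periodic force satisfies
\begin{equation}\label{main}
\|h\|_{C^\ell(\Om\times\R)}\le C,\qquad \dim\mathcal A\ge\lfloor\al^{-c}\rfloor .
\end{equation}
Here $\mathcal A$ is the global attractor, and the dimension may be topological, Hausdorff or fractal (Theorem \ref{dim}). The dissipation rate of these flows is bounded independently of $\al$. Thus the worst-case number of degrees of freedom does grow like a power of $1/\al$. Theorem \ref{nudge} is the corresponding negative result for data assimilation.

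Our starting point is the smoothly forced blow-up for the NS equations found by OpenAI \cite{OAI}, which we use in the form presented by Lei and Ren \cite{LR1,LR2}. Blow-up by itself gives no information about dimension. A singularity is a transient event, and after it we have no control of the NSV solution near the singular point. In particular, the linearized flow there might erase whatever growth occurred earlier. We deal with this in three steps. First, the NSV solution stays smooth away from the singular point, uniformly in $\al$, and can be brought back to rest. Second, very small changes of the force copy a perturbation, through the pressure, into wave packets located in the smooth region. Repeated copying carries any $N$ perturbations through the uncontrolled phase with a quantified loss. Third, the swirl around the singularity is centrifugally unstable, and its gain exceeds that loss.

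Several ingredients are borrowed. The weighted energy estimate adapts one of Caffarelli, Kohn and Nirenberg \cite{CKN}. The wave packets follow the short-wave instability theory of \cite{FV,LH}, which also underlies \cite{OAI}. Producing new directions by commutators is a standard device of control theory (see \cite{AS} for fluids). The closing argument is a simple case of periodic approximation of Lyapunov exponents \cite{Kal,BD}. Lower bounds by unstable manifolds go back to \cite{BV}.

\section{Preliminary}

\noindent The substitution $v\mapsto\nu v(x,\nu t)$ allows us to take $\nu=1$. We use the following notation.

\begin{itemize}
\item $(\cdot,\cdot)$ and $\|\cdot\|$ are the inner product and norm of $L^2(\Om)$. The space of divergence-free $L^2$ fields with zero mean is $H$, and $V=H\cap H^1$.
\item $P$ is the orthogonal projection onto $H$, $A=-P\Dx$, and $B(v,w)=P(v\cdot\Nx)w$. The projection onto wave vectors of length at most $n$ is $P_n$.
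\item $J=(1-\al^2\Dx)^{-1}$. We give $V$ the inner product
$$\ip w\vp=(w,\vp)+\al^2(\Nx w,\Nx\vp)$$
and the corresponding norm $\|\cdot\|_\al$. Operator norms refer to this norm.
\item $\D\vp$ is the symmetric part of $\Nx\vp$. For a divergence-free field $a$ we put $\B_aw=\dv(a\otimes w+w\otimes a)$ and $T_a=JP\B_a$. For $w,\vp\in V$,
\begin{equation}\label{Ta}
\ip{T_aw}\vp=(\B_aw,\vp)=-2(w,(\D\vp)a),\qquad \|T_a\|\le2\al^{-1}\|a\|_{L^\infty}.
\end{equation}
\item $(r,\theta,x_3)$ are cylindrical coordinates near the origin, and $B_R$ is the ball of radius $R$ centered there.
\item $\eta\ge0$ is a radial mollifier supported in the unit ball. We write $\eta_n=n^3\eta(n\,\cdot)$ and $w_n=\eta_n*w$. Then $\|\Nx w_n\|\ge\frac12\|\Nx P_nw\|$.
\item $G$ is the Green function of $-\Dx$ on $\Om$ with zero mean.
\end{itemize}

The blow-up result that we need is the following.

\begin{theorem}[\cite{OAI}; see \cite{LR1,LR2}]\label{blow}
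There are $\gamma\in(0,1/200)$, a force $f\in C_c^\infty(\R^3\times(0,\infty))$, and a smooth solution $(u_*,p_*)$ of the NS equations on $\R^3\times[0,1)$, with viscosity $1$ and force $f$, such that:
\begin{enumerate}
\item[(i)] $u_*$ and $p_*$ are supported in a fixed ball and vanish for small $t$.
\item[(ii)] Near $(x,t)=(0,1)$, wherever $r\ge C\big((1-t)^{1/2}+|x_3|^{1/(1-\gamma)}\big)$,
$$u_*=r^{-1-\gamma}\,\mathsf H\big((1-t)/r^2\big)\,e_\theta,\qquad \mathsf H\in C^\infty[0,\infty),\quad\mathsf H(0)>0.$$
\item[(iii)] $\|u_*(t)\|_{L^\infty}\le C(1-t)^{-C}$ for some $C$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) are \cite[Theorem 1.1 and \S1.1(vi)]{LR2}. Part (iii) is not displayed in that theorem. It is a crude form of the amplitude bounds in the construction: the background flow is $O((1-t)^{-(1+\gamma)/2})$ by \cite[\S1.1(ii)]{LR2}, and the pulses and corrections added to it are smaller (see \cite[(9.9)]{OAI} and \cite[\S1.3, \S5]{LR2}). By parabolic regularity, (iii) implies that every space-time derivative of $u_*$ is bounded by a power of $(1-t)^{-1}$.

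Next we record an algebraic property of the pressure. Let $\pi=(\pi_1,\pi_2,\pi_3)$ be a triple of functions. For each $x$ there is a linear map $\HH[\pi](x)$, from trace-free matrices to $\R^9$, such that
\begin{equation}\label{HH}
\big(\curl((\Nx^2\pi_m)w)\big)_{m=1,2,3}=\HH[\pi]\,\Nx w\qquad\text{if }\dv w=0.
\end{equation}
Indeed, the terms containing third derivatives of $\pi_m$ cancel. The $m$-th component of $\HH[\pi]Z$ is a multiple of the axial vector of the skew part of $(\Nx^2\pi_m)Z$. Put $\HH_0=\HH[\Nx G]$.

\begin{lemma}\label{green}
There are $R\in(0,1/10)$ and $C_0$ such that, for all large $N$, the set
$$\W=\{x\in\Om:\ |x|\ge1/N,\ \det(\HH_0^*\HH_0)(x)\ge N^{-C_0}\}$$
contains $\{R\le|x|\le8R\}$, and $|\Om\setminus\W|\le N^{-2}$.
\end{lemma}

\begin{proof}
First replace $G$ by $1/|x|$, and take $x$ parallel to $e_3$. The matrices $\Nx^2\partial_mG$ are then nonzero multiples of
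$$e_1\otimes e_3+e_3\otimes e_1,\qquad e_2\otimes e_3+e_3\otimes e_2,\qquad\operatorname{diag}(1,1,-2).$$
Suppose that their products with a trace-free $Z$ are symmetric. The first two conditions give $Z_{32}=Z_{12}=Z_{31}=Z_{21}=0$ and $Z_{11}=Z_{22}=Z_{33}$. The third gives $Z_{13}=Z_{23}=0$. So $Z=0$.

Since $G-1/(4\pi|x|)$ is smooth near $0$, the determinant is bounded below on some set $0<|x|\le8R$. It is real analytic on $\Om\setminus\{0\}$. By the \L ojasiewicz sublevel estimate, the set where it is less than $t$ has measure $O(t^{c'})$ for some $c'>0$. The claim follows.
\end{proof}

\noindent{\bf Parameters.} Fix $\ell$. We put
\begin{equation}\label{par}
N=\lfloor\al^{-c}\rfloor,\quad\La=N^{C_*},\quad k=\La^{3/2},\quad\rho=k^{-8/\gamma},\quad\tau_0=\rho^{2+\gamma/2}.
\end{equation}
The constant $C_*\ge9$ is chosen in Lemma \ref{transfer} and depends only on $C_0$. Then $c=c(\ell)>0$ is chosen so small that $\rho^3\ge\al^{1/10}$ and \eqref{corr} below holds. The parameter $\al$ is taken small last. Constants denoted by $C$ or $C_j$ do not depend on $\al$.

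We shall also use a frequency $n=\al^{-M_0}$. A quantity is \emph{moderate} if it is at most $C\al^{-C'}$ with $C'$ independent of $M_0$. Only finitely many moderate quantities occur in Sections \ref{s5} and \ref{s6}, and their list depends only on $\ell$. We choose $M_0$ so that all of them are at most $n^{1/10}$ for small $\al$. A quantity is \emph{negligible} if it is $O(n^{-A_0})$, where $A_0=A_0(\ell)$ is larger than the sum of all fixed exponents of $n$ in Section \ref{s6}.

\section{Existence of a Reference Solution}

\begin{proposition}\label{ref}
There is a constant $\lambda\in(0,1)$ such that, for small $\al$, \eqref{nsv} has a smooth solution $u$ of period $4$, with a force $g$, satisfying the following.
\begin{enumerate}
\item[(a)] $u$ vanishes near $t=0$, and $\|g\|_{C^\ell(\Om\times\R)}\le C$.
\item[(b)] Every space-time derivative of $u$ is moderate.
\item[(c)] $|\Nx^ju|\le C_j$ for $|x|\ge R$, all $t$ and all $j$.
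\item[(d)] For $\tau_0\le\lambda^2-t\le2\tau_0$, $\rho\le r\le2\rho$ and $|x_3|\le\rho$,
$$u=u_\theta(r,t)e_\theta,\qquad u_\theta=\lambda^\gamma r^{-1-\gamma}\,\mathsf H\big((\lambda^2-t)/r^2\big).$$
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u^\lambda=\lambda^{-1}u_*(x/\lambda,t/\lambda^2)$ and $f^\lambda=\lambda^{-3}f(x/\lambda,t/\lambda^2)$. For small $\lambda$ these fields are supported in $B_{R/2}$, and $f^\lambda=0$ for $t\ge1$. We regard them as fields on $\Om$. Let $\chi_0(t)$ be a smooth cutoff at scale $\tau_0$, equal to $1$ for $t\le\lambda^2-\tau_0$ and to $0$ for $t\ge\lambda^2-\tau_0/2$. By Theorem \ref{blow}(iii), for small $c$,
\begin{equation}\label{corr}
\|\chi_0\,\al^2\Dx u^\lambda_t\|_{C^{\ell+1}}\le\al .
\end{equation}
Let $u$ solve \eqref{nsv} for $t\ge0$, with zero data and with force
$$g=P(f^\lambda-\chi_0\al^2\Dx u^\lambda_t).$$
By uniqueness $u=u^\lambda$ for $t\le\lambda^2-\tau_0$. Since $\tau_0^{1/2}+\rho^{1/(1-\gamma)}=o(\rho)$, this gives (d). We have $\int\|g\|\,dt\le C\lambda^{1/2}$, so
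\begin{equation}\label{en}
\sup_t\|u\|_\al^2+\int_0^\infty\|\Nx u\|^2dt\le C\lambda .
\end{equation}
Write the equation as $u_t+\al^{-2}u=\al^{-2}Ju-JP\dv(u\otimes u)+Jg$. For $s\ge1$ we have $\|u\otimes u\|_{H^{s-1/2}}\le C\|u\|^2_{H^s}$. So we can repeatedly gain half a derivative at moderate cost, which proves (b).

\medskip
\noindent{\bf A weighted energy estimate.} Fix $x_0\in\Om$ and a large constant $L_0$. Let $\beta$ be a large constant plus the mollification of $G(\cdot-x_0)$ at scale $L_0\al$. Then
$$\beta\asymp(L_0\al+|x-x_0|)^{-1},\qquad|\Nx\beta|\le C\beta^2,\qquad-C\beta^3\le\Dx\beta\le C .$$
Put $\mathcal E=\int\beta(|u|^2+\al^2|\Nx u|^2)$ and $D=\int\beta|\Nx u|^2$. The weighted interpolation inequalities of \cite[Lemma 7.1]{CKN} give
\begin{equation}\label{ckn}
\int\beta^2|u|^3\le C\mathcal E^{1/2}D,\qquad\|\beta^{1/2}u\|_{L^3}^2\le C\mathcal E^{1/2}D^{1/2}.
\end{equation}
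They are applied in a chart, and the lower order terms are absorbed using $\int\beta|u|^2\le C\|\Nx u\|^2\le CD$. The weights $\beta^\sigma$, $0\le\sigma\le2$, are Muckenhoupt $A_1$ weights, uniformly in $x_0$ and $L_0\al$. Hence the pressure and the projection $P$ obey the usual bounds in the corresponding weighted spaces.

Multiply the equation by $\beta u$ and integrate by parts twice in the Voight term:
\begin{multline}\label{wen}
\frac12\frac d{dt}\Big[\mathcal E-\al^2\!\int\Dx\beta\,|u|^2\Big]+D=\frac12\int\Dx\beta\,|u|^2+\int\Big(\frac{|u|^2}2+p\Big)u\cdot\Nx\beta\\+\int\beta g\cdot u+\al^2\int u_t\cdot(\Nx\beta\cdot\Nx)u .
\end{multline}
For large $L_0$ the bracket is comparable to $\mathcal E$. The first three terms on the right are bounded by $C\|u\|^2$, $C\mathcal E^{1/2}D$ and $\|\beta^{1/2}g\|\mathcal E^{1/2}$, respectively. The last is at most $C\al^2\|\beta^{3/2}u_t\|D^{1/2}$.

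Now $u_t=J\dv(\Nx u-F)+Jg$, where $F=u\otimes u+pI$. The kernel of $\al^2\Nx J$ is $O(|x|^{-2}e^{-|x|/2\al})$, and $\beta(x)\le C(1+|x-x'|/\al)\beta(x')$. Young's inequality, the bound $\beta\le C/(L_0\al)$ and \eqref{ckn} give
\begin{align*}
\al^2\|\beta^{3/2}u_t\|&\le C\big(\al\|\beta^{3/2}\Nx u\|+\al^{1/2}\|\beta^{3/2}F\|_{L^{3/2}}+\al^2\|\beta^{3/2}g\|\big)\\
&\le C\big(L_0^{-1}D^{1/2}+\mathcal E^{1/2}D^{1/2}+\al\|\beta^{1/2}g\|\big).
\end{align*}
Fix $L_0$ large, and note that $\al D^{1/2}\le\mathcal E^{1/2}$. As long as $\mathcal E$ is small, the time derivative of the bracket in \eqref{wen} is therefore at most $C\|u\|^2+C\|\beta^{1/2}g\|\mathcal E^{1/2}$.

We apply this, for small $\lambda$, in two cases. If $|x_0|\ge3R/4$, then $\int\|\beta^{1/2}g\|\,dt\le C\lambda^{1/2}$. By \eqref{en} and continuity, $\mathcal E\le C\lambda$ for all $t$. For general $x_0$, choose $t_1\in(1,2)$ with $\|\Nx u(t_1)\|^2\le C\lambda$. Then $\mathcal E(t_1)\le C\lambda$, and hence $\mathcal E\le C\lambda$ for $t\ge t_1$.

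Hardy's inequality on the ball $|x-x_0|<L_0\al$ shows that $\int|u|^2/|x-x_0|\le C\mathcal E$. Extend $u$ by zero to $t<0$, and put
$$\mathcal O=\{|x|>3R/4\}\cup\{t>2\},$$
with time slices $\mathcal O_t$. Apply Schur's test, with test function $|u|$, to the operator $|u|(1-\Dx)^{-1}|u|$ on $L^2(\mathcal O_t)$. It yields
\begin{equation}\label{form}
\||u|\,\psi\|_{L^2(\mathcal O_t)}\le C\lambda^{1/2}\|\psi\|_{H^1}\qquad\text{for all }\psi .
\end{equation}

\medskip
\noindent{\bf Higher regularity in $\mathcal O$.} All norms in this step are local in $\mathcal O$, and all bounds are uniform in $\al$. Let $\omega=\curl u$ and $\tilde\omega=\omega+\al^2\omega_t$. Since $\curl g=0$ in $\mathcal O$,
$$\omega_t-\Dx\tilde\omega=\dv F_1,$$
where $F_1$ is a linear expression in $u\otimes\omega$.

By \eqref{en} and \eqref{form}, $\omega$ and $u\otimes u$ are bounded in $L^2_tL^2_x$. So is
$$\al^2\omega_t=\al^2J\big(\Dx\omega-\curl\dv(u\otimes u)+\curl g\big).$$
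Indeed, $\al^2J\Nx^2$ is bounded on $L^2$, and its kernel is exponentially small away from the diagonal, where (b) can be used.

Suppose that $\omega$ and $\tilde\omega$ are bounded in $L^2_tH^m_x$. If $m\ge1$, suppose also that $\omega$ is bounded in $L^\infty_tH^{m-1}_x$ and $F_1$ in $L^2_tH^{m-1}_x$. Let $\zeta=\zeta_0^j$, where $\zeta_0$ is a space-time cutoff in $\mathcal O$. Testing with $\zeta^2\Nx^m\tilde\omega$ gives
\begin{equation}\label{cac}
\|\zeta\Nx^m\omega(t)\|^2+\int^t\|\zeta\Nx^{m+1}\tilde\omega\|^2\le C_\zeta+C\int^t\|\zeta\Nx^mF_1\|^2 .
\end{equation}
Also
$$\iint\zeta^2\,\Nx^{m+1}\tilde\omega\cdot\Nx^{m+1}\omega\ge\iint(\zeta^2-\al^2\zeta\zeta_t)|\Nx^{m+1}\omega|^2,$$
and $\al^2|\zeta\zeta_t|\le\zeta^2/2+C_\zeta\al^{4j}$. For large $j$, property (b) therefore lets us add $\int^t\|\zeta\Nx^{m+1}\omega\|^2$ to the left side of \eqref{cac}, after changing the constants.

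If $m=0$, the last term of \eqref{cac} is absorbed by \eqref{form}, provided $\lambda$ is small. This fixes $\lambda$. If $m\ge1$, we use $\|\zeta F_1\|_{H^m}\le C\|u\|_{H^{m+1}}\|\zeta\omega\|_{H^m}$. The local norm $\|u\|_{H^{m+1}}^2$ is integrable in time by \eqref{en} and the hypothesis, so Gronwall's lemma applies. In both cases we obtain the hypothesis for $m+1$. Thus all $x$-derivatives of $u$ are locally bounded in $\mathcal O$, which gives (c).

For $3\le t\le4$ the equation then bounds all space-time derivatives of $u$, uniformly in $\al$. Multiply $u$ by a fixed function of $t$ that equals $1$ for $t\le3$ and $0$ for $t\ge7/2$. Extend the result periodically, and let $g$ be its force. This gives (a).
\end{proof}

\section{Approximate Solutions of the Adjoint Equation}

\noindent Fix $\mu\in[0,1/\al]$. Only $\mu=0$ is needed for \eqref{main}; the other values serve for data assimilation. We study the linear equation
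\begin{equation}\label{lin}
w_t=L(t)w,\qquad L(t)=-JA-T_{u(t)}-\mu JP_N,
\end{equation}
with propagator $U(t,t')$. The operator $L(t)$ and its time derivatives are bounded on $V$, with moderate norms. For smooth $\vp(t)\in V$, \eqref{Ta} gives
\begin{equation}\label{res}
\frac d{dt}\ip w\vp=(w,\mathcal R\vp),\qquad\mathcal R\vp=P\big[(1-\al^2\Dx)\vp_t+\Dx\vp+2(\D\vp)u\big]-\mu P_N\vp .
\end{equation}
We call $\mathcal R\vp$ the \emph{residual} of $\vp$.

Divide $[0,4]$ into intervals, called \emph{windows}, as follows. The interval $[\lambda^2-2\tau_0,\lambda^2-\tau_0]$ is divided into \emph{amplifying} windows. Their lengths lie between $A_1\rho^{2+\gamma}\log\La$ and twice this number, where $A_1$ is a large constant. The rest of $[0,4]$ is divided into \emph{ordinary} windows, with lengths between $k^{-3}/2$ and $k^{-3}$. Every window has length between $\al$ and $k^{-3}$. Since $\tau_0/\rho^{2+\gamma}=k^4$,
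\begin{equation}\label{count}
\#\{\text{ordinary windows}\}\le8k^3,\qquad\#\{\text{amplifying windows}\}\ge\frac{k^4}{2A_1\log\La}.
\end{equation}

\begin{definition}
A \emph{bank} at a point $y$ is a family $\vp_1,\dots,\vp_{2N}\in V$ with disjoint supports, contained in a ball $B(y,d)$, and with moderate $C^j$ norms, such that
$$C^{-1}\le\|\vp_i\|\le\|\vp_i\|_\al\le C,\qquad d+d^2\|\Nx\vp_i\|\le\La^{-1/4}.$$
A \emph{packet} at $y$ is a field $\Re(e^{ikx_3}Y)$, where $Y$ is supported in $B(y,\La^{-1/4})$ and $\|\Nx^jY\|\le C_j\La^j$ for all $j$.
\end{definition}

\begin{lemma}\label{packets}
Let $I=[t_0,t_*]$ be a window, and let $4R<|y|<5R$.
\begin{enumerate}
\item[(a)] There are packets $\vp_i(t)$, $t\in I$, with negligible residuals, which form a bank at $y$ for each $t$. Moreover, $\ip w{\vp_i}=(\Nx w,\Phi_i)$ for all $w\in V$, where $\Phi_i$ is supported in $B(y,\La^{-1/4})$ and has moderate $C^j$ norms.
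\item[(b)] Let $t'\in I$, and let $F$ be a packet at $y$. There is a field $\vp(t)$, $t_0\le t\le t'$, with negligible residual and $\|\vp\|_\al\le C$, such that the functional $w\mapsto\ip w{\vp(t')}-(w,F)$ has negligible norm.
\item[(c)] Let $I$ be amplifying, and let $t_1$ lie in its first half. There are fields $\psi_i(t)$, $t_1\le t\le t_*$, supported in $B_{3\rho}$, with negligible residuals and $\|\psi_i\|_\al\le C$. They form a bank at the origin at time $t_1$, and $\|\psi_i(t_*)\|_\al$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
\noindent{\bf The expansion.} After reversing time and rescaling, we shall have to solve approximately
\begin{equation}\label{model}
(1-\bar\al^2\Dx)\vp_s=\bar\nu\Dx\vp+\mathsf M\vp+2\bar\nu(\D\vp)\bar u+\text{a gradient}.
\end{equation}
Here $\bar\al^2,\bar\nu\le k^{-3}$, and the matrix $\mathsf M$ and the field $\bar u$ have bounded $x$-derivatives of all orders. Put $\eb=\La/k=\La^{-1/2}$ and $\Nx_\La=\Nx/\La$. We look for $\vp$ in the form
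$$\vp=k^{-2}\curl\curl(e^{ikx_3}Y)=e^{ikx_3}(Y^\perp+\eb Q_0Y),$$
where $Y^\perp$ is the horizontal part of $Y$. The letters $Q_0,Q_1,Q_2$ denote polynomials in $\Nx_\La$, of degree at most four, with uniformly smooth coefficients. Define $Q_1$ by
$$e^{ikx_3}(1-\eb Q_1)Y=-k^{-2}\Dx(1-\bar\al^2\Dx)(e^{ikx_3}Y).$$
Since $\curl\curl$ and $-\Dx$ differ by a gradient, \eqref{model} follows from an equation of the form
\begin{equation}\label{amp}
(1-\eb Q_1)Y_s=\mathsf MY^\perp+\eb Q_2Y .
\end{equation}

Let $Y_0$ satisfy $\|\Nx_\La^jY_0\|\le C_j$ for all $j$. Put $Y=\sum_{j<m}\eb^jY^{(j)}$, where $Y^{(-1)}=0$ and
\begin{gather*}
\partial_sY^{(j)}=\mathsf M(Y^{(j)})^\perp+Q_1\partial_sY^{(j-1)}+Q_2Y^{(j-1)},\\
Y^{(0)}(0)=Y_0,\qquad Y^{(j)}(0)=Q_1Y^{(j-1)}(0)\quad(j\ge1).
\end{gather*}
These are ordinary differential equations in $s$, so $Y$ is supported in $\operatorname{supp}Y_0$. Their derivatives form a triangular system. Hence
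\begin{equation}\label{Yb}
\|\Nx_\La^iY^{(j)}\|+\|\Nx_\La^i\partial_sY^{(j)}\|\le C_{i,j}e^{C's},\qquad C'=1+\sup|\mathsf M| .
\end{equation}
The error in \eqref{amp} is $O(\eb^me^{C's})$, and $(1-\eb Q_1)Y(0)=Y_0+O(\eb^m)$.

Recall that $n$ and $1/\rho$ are bounded by powers of $\La$. So for $s\le2A_1\log\La$ these errors are negligible, also in the original variables, once $m$ is large. The term $\mu P_N\vp$ is negligible too, by repeated integration by parts in $x_3$. Finally we take real parts. If $\|\Nx Y^\perp\|=o(k)\|Y^\perp\|$, one integration by parts gives $\|\Re(e^{ikx_3}Y^\perp)\|^2=(\frac12+o(1))\|Y^\perp\|^2$.

\medskip
\noindent{\bf Parts (a) and (b).} Take $s=k^3(t'-t)\in[0,1]$, $\bar\al=\al$, $\bar\nu=k^{-3}$, $\mathsf M=0$ and $\bar u=u$. This is allowed by Proposition \ref{ref}(c). Taking for $Y_0$ the amplitude of $F$ proves (b).

For (a), take $t'=t_*$. Use $2N$ normalized horizontal bumps $Y_0$ of width $1/\La$, with disjoint supports in a ball of radius $d=CN/\La$. Then $Y=Y_0+O(\eb)$, and $d^2\|\Nx\vp_i\|\le CN^2\La^{-1/2}$. So the fields form a bank. Each $\vp_i$ is the curl of a field with the same support, and integration by parts gives $\Phi_i$.

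\medskip
\noindent{\bf Part (c).} For an axisymmetric $\vp$ and $u=u_\theta(r,t)e_\theta$, direct computation gives
$$2(\D\vp)u=\Nx(\vp\cdot u)-\frac{\partial_r(ru_\theta)}r\,\vp_\theta\,e_r+\frac{2u_\theta}r\,\vp_r\,e_\theta .$$
Measure lengths in units of $\rho$, and put $s=(t_*-t)/\rho^{2+\gamma}$. We obtain \eqref{model} with $\bar\al=\al/\rho$, $\bar\nu=\rho^\gamma=k^{-8}$, $\bar u=0$ and
$$\mathsf M\vp=m_1\vp_\theta e_r+m_2\vp_re_\theta .$$
By Proposition \ref{ref}(d) and $\tau_0/\rho^2\to0$, on $1\le r\le2$ the coefficients converge to
$$m_1=\gamma\lambda^\gamma\mathsf H(0)r^{-2-\gamma},\qquad m_2=2\lambda^\gamma\mathsf H(0)r^{-2-\gamma}.$$
Both are positive. This is Rayleigh's criterion for centrifugal instability.

Take $2N$ disjoint rings of width $1/\La$ in $\{1<r<2,\ |x_3|<1\}$. In each let $Y_0=y_0(r,x_3)(e_r+e_\theta)$, where $y_0$ is a real bump and $\|Y_0\|=1$. The expansion preserves axisymmetry.

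Fix $j\ge1$, and split frequencies at $|\Nx_\La|=\La^{1/(10j)}$. Using \eqref{Yb} with $i$ large for the high frequencies, we get
\begin{equation}\label{interp}
\|\Nx_\La^jY\|\le\La^{1/10}\|Y\|+O(\La^{-1}).
\end{equation}
The same holds for $Y_s$. Inserting these bounds in \eqref{amp} gives
$$\|Y_s-\mathsf MY^\perp\|\le C\La^{-2/5}(\|Y\|+1).$$

Let $\mathcal I=\Re\int Y_r\overline{Y_\theta}-\|Y\cdot e_3\|^2$, so that $\mathcal I(0)=\frac12+o(1)$. As long as $\mathcal I\ge\frac14$, we have $\|Y^\perp\|\asymp\|Y\|\ge\frac12$, and therefore
$$\mathcal I_s\ge c_1\|Y\|^2\ge c_1\mathcal I,\qquad\partial_s\|Y\|^2\le C\|Y\|^2\le C\mathcal I_s/c_1,$$
with a fixed $c_1>0$. Thus $\mathcal I$ increases and $\|Y\|^2\asymp\mathcal I$. Consequently
$$\|Y(s')\|\le Ce^{-c_1(s-s')/2}\|Y(s)\|\qquad(s'\le s).$$
By \eqref{interp}, $\|\Re\vp\|\asymp\|Y\|$ and $\|\Nx^j\vp\|\le C_jk^j\|Y\|$.

Return to the original variables, and let $\psi_i$ be $\Re\vp$ normalized in $L^2$ at time $t_1$. Since $\rho^2\|\Nx\psi_i(t_1)\|\le C\rho k$, these fields form a bank at that time. Also $\|\psi_i(t_*)\|_\al\le C\La^{-c_1A_1/4}$. We choose $A_1$ to make this negligible, and then choose $m$.
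\end{proof}

\section{Transfer of Perturbations through the Pressure}\label{s5}

\noindent If $\tilde u(t)\in V$ is smooth, then $u+\tilde u$ solves \eqref{nsv} with force $g+\tilde g$, where
$$\tilde g=(I+\al^2A)\tilde u_t+A\tilde u+P\B_u\tilde u+B(\tilde u,\tilde u).$$
The linearized operator becomes $L-T_{\tilde u}$. We call $\tilde u$ a \emph{control} if $\|\tilde u\|_{C^1}+\|\tilde g\|_{C^\ell}\le1$, the norms being taken in space and time. A sum of controls with disjoint supports in time is a control.

The next lemma says that a control can measure $\Nx w$ almost anywhere and write the result into a distant bank.

\begin{lemma}\label{transfer}
For each $\kappa\ge1$ there is $p=p(\kappa,\ell)\ge\kappa+13$ with the following property, where $\delta=n^{-p}$. Let $(\vp_i)$ be a bank at $y$. Let $\Psi_1,\dots,\Psi_{2N}$ be matrix fields supported within distance $1/n$ of $y+\W$, with $\|\Psi_i\|_{C^j}\le C_jn^{j+2}$. Then for every $t_0$ there is a control supported in $(t_0,t_0+\frac1{2n})$ whose propagator from $t_0$ to any $t\ge t_0+\frac1{2n}$ equals
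$$U(t,t_0)(I+\delta K).$$
The operator $K$ satisfies $\|K\|\le n^{12}$ and
\begin{gather}
|\ip{Kw}{\vp_i}-(\Nx w,\Psi_i)|\le n^{-\kappa-1}\|w\|_\al,\label{K1}\\
\Big\|K-\sum_{i=1}^{2N}\sum_{m=1}^3[T_{b_{im}},T_{a_{im}}]\Big\|\le n^{-\kappa}.\label{K2}
\end{gather}
Here $\|a_{im}\|_{L^\infty}\le n^4$, and $b_{im}$ is a linear combination of $\partial_1\vp_i,\partial_2\vp_i,\partial_3\vp_i$ with bounded coefficients.
\end{lemma}

\begin{proof}
\noindent{\bf Choice of the fields.} Fix $i$ and omit it. By Poincar\'e's inequality along lines, $\|(e\cdot\Nx)\vp\|\ge(Cd)^{-1}$ for every unit vector $e$. So there are fields $b_m$ in the span of the $\partial_l\vp$ with
$$(b_m,\partial_l\vp)=-\delta_{ml},\qquad\|b_m\|\le Cd,$$
and their coefficients are $O(d^2)$. For a constant vector $e$ we have $(\B_{b_m}e,\vp)=e_m$. Hence, for any smooth field $z$,
\begin{equation}\label{eval}
|(\B_{b_m}z,\vp)-z_m(y)|\le Cd^2\|\Nx\vp\|\sup_{B(y,d)}|\Nx z|\le C\La^{-1/4}\sup_{B(y,d)}|\Nx z| .
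\end{equation}

For $|x-y|\ge1/(2N)$ define $\pi_m(x)=(\B_{b_m}\Nx G(\cdot-x),\vp)$. By \eqref{eval}, $\pi_m$ differs from $-(\partial_mG)(\cdot-y)$ by $O(\La^{-1/4}N^{C_j})$ in $C^j$. Choose $C_*$ large in terms of $C_0$. By Lemma \ref{green}, on the $2/n$-neighborhood of $y+\W$ the map $\HH=\HH[\pi]$ then has the left inverse $\HH^+=(\HH^*\HH)^{-1}\HH^*$, with moderate $C^j$ norms. Put
$$(\zeta_1,\zeta_2,\zeta_3)=\tfrac12(\HH^+)^*\Psi,\qquad a_m=\curl\zeta_m,$$
where we may assume that $\Psi$ is trace-free. Then $\|a_m\|_{C^j}\le n^{j+4}$ for $j\le\ell+3$. By \eqref{Ta}, $T_{a_m}$ and $T_{b_m}$ have norms at most $n^5$.

On fields with zero mean, $JP=J+\Nx\dv\,((-\Dx)^{-1}-\al^2J)$. The kernel of $J$ is exponentially small at distances of order $1/N\gg\al$. So on $B(y,d)$, up to an exponentially small error, $T_{a_m}w$ is the gradient of
$$x'\mapsto2\int a_m(x)\cdot(\Nx^2G)(x'-x)\,w(x)\,dx .$$
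Up to the same kind of error, \eqref{Ta} and \eqref{HH} now give
$$\sum_m\ip{T_{b_m}T_{a_m}w}\vp=2\sum_m(a_m,(\Nx^2\pi_m)w)=2(\zeta,\HH\Nx w)=(\Nx w,\Psi).$$
By \eqref{Ta} and disjointness of supports, $\ip{T_{a_{jm}}z}{\vp_i}=0$ for all $i,j$, and $\ip{T_{b_{jm}}z}{\vp_i}=0$ for $j\ne i$. So the sum of commutators in \eqref{K2} satisfies \eqref{K1} with an exponentially small right side. Its norm is at most $n^{11}$.

\medskip
\noindent{\bf Realization of the commutators.} Put $\ell'=\ell+3$, $\epsilon=n^{-\kappa-\ell-20}$ and $\delta=\epsilon^{2\ell'}$. Let $c_2$ be the derivative of order $\ell'+1$ of a function in $C_c^\infty(0,1)$, normalized by $\int c_2^2=1$. Let $c_1=c_2'$. Both functions have vanishing moments up to order $\ell'$, and
$$\iint_{\sigma'<\sigma}c_2(\sigma)c_1(\sigma')=1=-\iint_{\sigma'<\sigma}c_1(\sigma)c_2(\sigma'),\qquad\iint_{\sigma'<\sigma}c_j(\sigma)c_j(\sigma')=0 .$$
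Assign to the $6N$ pairs $(a,b)=(a_{im},b_{im})$ consecutive intervals $[t',t'+\epsilon]$, starting at $t_0$. On each of them put
$$\tilde u=\epsilon^{\ell'-1}\big(c_1(\sigma)a+c_2(\sigma)b\big),\qquad\sigma=(t-t')/\epsilon .$$
The $C^\ell$ norm of $\tilde g$ involves at most $\ell+1$ time derivatives of $\tilde u$. So it is $O(\epsilon n^{\ell+8})$, and $\tilde u$ is a control.

Let $\tilde T_a(t)=U(t_0,t)T_aU(t,t_0)$. On these intervals the derivatives of $\tilde T_a$ up to order $\ell'+1$ have norm at most $n^6$, and $\tilde T_a=T_a+O(n^7\epsilon)$. The same holds for $b$. Expand the propagator of $-\tilde T_{\tilde u}$ over one interval in its Dyson series. By Taylor's formula and the vanishing moments, the first order term is $O(n^6\epsilon^{2\ell'+1})$. The second order term is $\delta([T_b,T_a]+O(n^{13}\epsilon))$. The remaining terms are $O(n^{18}\epsilon^{3\ell'})$. The product of the $6N$ propagators is therefore $I+\delta K$, where $K$ differs from the sum of commutators by $O(n^{14}\epsilon)$. This proves the lemma.
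\end{proof}

\section{Estimates for the Number of Expanding Directions}\label{s6}

\noindent Call an $N$-dimensional subspace $E\subset V$ \emph{resolved} if
$$\|w\|_\al\le n^{20}\|P_nw\|_\al\qquad\text{for all }w\in E.$$

\begin{lemma}\label{window}
There is $p_0=p_0(\ell)$ with the following property. For each window $I=[t_0,t_*]$ and each resolved $E$, there is a control supported in the interior of $I$ whose propagator over $I$ maps $E$ onto a resolved subspace. Moreover, for all $w(t_0)\in E$,
$$\|w(t_*)\|_\al\ge\begin{cases}n^{-p_0}\|w(t_0)\|_\al&\text{if $I$ is ordinary},\\ n\,\|w(t_0)\|_\al&\text{if $I$ is amplifying}.\end{cases}$$
\end{lemma}

\begin{proof}
Divide $I$ by points $t_j=t_0+j\vartheta$, with $1/n\le\vartheta\le2/n$. There are at most $n$ steps. At each $t_j<t_*$ we apply Lemma \ref{transfer} at most once. We treat its effect as a jump $w\mapsto(I+\delta K)w$ at $t_j$, followed by the evolution \eqref{lin}. The left limits of this function at the grid points are the values of the controlled solution.

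We use three accuracies in Lemma \ref{transfer}:
$$\kappa_1=22,\qquad\kappa_2=p_1+23,\qquad\kappa_3=p_1+p_2+40,$$
where $p_i=p(\kappa_i,\ell)$ and $\delta_i=n^{-p_i}$. The control will depend on $E$ only, and all estimates hold for every $w(t_0)\in E$. We normalize $\|w(t_0)\|_\al=1$.

\medskip
\noindent{\bf The copying rule.} For a bank $(\vp_i)$ put $Sw=(\ip w{\vp_i})_i\in\R^{2N}$. The supports are disjoint, so $|Sw|\le C\|w\|_\al$. Let $E'$ be the current image of $E$. Let $q(w)=\|\Gamma w\|$, where $\Gamma$ is one of two kinds of maps. Either $\Gamma w=1_W\Nx w_n\in L^2$ for a set $W$, in which case we write $q=q_W$; or $\Gamma$ is the map $S$ of a bank from Lemma \ref{packets}(a).

The spaces $S(E')$ and $\Gamma(E')$ have dimension at most $N$. So there is a linear contraction $O$ into $\R^{2N}$ that is isometric on $\Gamma(E')$ and has range orthogonal to $S(E')$. The components of $O\Gamma w$ have the form $(\Nx w,\Psi_i)$. In the first case $\Psi_i=\eta_n*(1_W\Phi)$ with $\|\Phi\|\le1$. In the second case $\Psi_i$ is a combination of the fields $\Phi_j$ of Lemma \ref{packets}(a). Whenever the support condition of Lemma \ref{transfer} holds, we thus obtain a jump such that
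\begin{equation}\label{copy}
|S(I+\delta K)w|\ge\big(|Sw|^2+\delta^2q(w)^2\big)^{1/2}-\delta n^{-\kappa}\|w\|_\al,\qquad w\in E'.
\end{equation}
We call this \emph{copying $q$ into the bank}.

\medskip
\noindent{\bf The first copy.} Take a basis $w^1,\dots,w^N$ of $E$ that is orthonormal for the form $\|\Nx w_n\|^2$. By Fubini's theorem and Lemma \ref{green}, the average of
$$\int_{\Om\setminus(y+\W)}\sum_l|\Nx w^l_n|^2$$
over $4R<|y|<5R$ is at most $C/N$. Fix $y$ for which this integral is at most $1/2$. Since $E$ is resolved,
$$q_{y+\W}(w)\ge\|\Nx w_n\|/\sqrt2\ge n^{-20}/4 .$$
Let $\vp_i(t)$ be the bank at $y$ from Lemma \ref{packets}(a). From now on $S$ refers to this bank, and $s=|Sw|$. At time $t_0$ copy $q_{y+\W}$ into it with accuracy $\kappa_1$. Put $\sigma=\delta_1n^{-21}$. By \eqref{copy} and \eqref{res}, just before $t_1$ we have $s\ge3\sigma$ and $\|w\|_\al\le2$.

\medskip
\noindent{\bf The second copy.} If $I$ is ordinary, we do nothing at $t_1$. If it is amplifying, let $\psi_i$ be the fields of Lemma \ref{packets}(c), and put $S^aw=(\ip w{\psi_i})_i$. Copy $s$ into the bank $\psi_i(t_1)$ with accuracy $\kappa_2$. This is allowed because $B(y,R)\subset\W$. Just after $t_1$,
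\begin{equation}\label{seed}
|S^aw|\ge\delta_2\sigma .
\end{equation}
The jump changes $s$ by at most $Cn^{12}\delta_2\ll\sigma$. So in both cases, just before $t_2$, we have $s\ge2\sigma$ and $\|w\|_\al\le2$.

\medskip
\noindent{\bf Repeated copies.} At each $t_j<t_*$ with $j\ge2$, copy $q=q_{B_{2R}}$ into the bank at $y$ with accuracy $\kappa_3$. This is allowed because $B_{2R}\subset y+\W$. Write $\delta=\delta_3$. Let $X_j,s_j,q_j$ be the values of $\|w\|_\al,s,q$ just before $t_j$.

Let $\chi$ be a cutoff supported in $B_{2R}$ and equal to $1$ on $B_{3R/2}$. The gradient of $(1-\chi)u$ is bounded, by Proposition \ref{ref}(c). Also
$$\int(w\cdot\Nx(\chi u))\cdot w=\int(w\cdot\Nx(\chi u))\cdot(w-w_n)-\int\chi\,(w\cdot\Nx w_n)\cdot u,$$
and $\|w-w_n\|\le(\al n)^{-1}\|w\|_\al$. So between jumps the energy identity for \eqref{lin} gives
$$\frac d{dt}\|w\|_\al^2\le C\|w\|_\al^2+n^{1/5}q(w)^2 .$$
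A jump changes $w$ by at most $n^{-2}X_j$. During the following step $q(w)\le q_j+n^{-1/2}X_j$, because $L$ is moderate. Therefore
\begin{equation}\label{Xrec}
X_{j+1}^2\le(1+C\vartheta)(X_j^2+q_j^2).
\end{equation}
On the other hand, if $\delta X_j\le2s_j$, then \eqref{copy} and \eqref{res} give
\begin{equation}\label{srec}
s_{j+1}^2\ge(1-4n^{-2})(s_j^2+\delta^2q_j^2).
\end{equation}

We have $\delta X_2\le s_2$. By \eqref{Xrec} and \eqref{srec}, the number $\max(1,\delta^2X_j^2/s_j^2)$ grows by a factor of at most $1+C\vartheta$ in each step. Since $|I|\le k^{-3}$, it stays below $2$, and \eqref{srec} holds at every step. With $s_*=s(t_*)$ and $\bar X=\sup_I\|w\|_\al$, we conclude that
\begin{equation}\label{key}
s_*\ge\sigma,\qquad\delta\bar X\le4s_*,\qquad s_*\le C\|w(t_*)\|_\al .
\end{equation}
This proves the lower bound for ordinary windows, with $p_0=p_1+22$.

\medskip
\noindent{\bf Amplification.} Let $I$ be amplifying. By Lemma \ref{packets}(c), $S^aw(t_*)$ is a negligible multiple of $\bar X$. So is the total change of $S^aw$ between jumps. Thus the quantity in \eqref{seed} must be cancelled by the jumps at $t_j$, $j\ge2$. We now estimate these jumps.

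In \eqref{K2} each $b$ is supported near $y$, so $\ip{T_bT_aw}{\psi_i}=0$. By \eqref{Ta},
$$\ip{T_aT_bw}{\psi_i}=4(w,(\D\Theta)b),\qquad\Theta=JP\big((\D\psi_i)a\big).$$
The field $(\D\psi_i)a$ is supported in $B_{3\rho}$ and has $L^1$ norm at most $n^5$. So all derivatives of $\Theta$ near $y$ are $O(n^5)$. Also $b/k$ is a packet. Hence $F=n^{-6}(\D\Theta)b$ is a packet at $y$.

Apply Lemma \ref{packets}(b) to $F$ with $t'=t_j$, and integrate \eqref{res} from $t_2$ to $t_j$. There are at most $n$ jumps, each of norm at most $n^{12}\delta\bar X$. We obtain
$$|(w(t_j-),F)|\le C(1+n^{13}\delta\bar X).$$
Sum over the $6N$ commutators, the $2N$ fields $\psi_i$ and all times $t_j$, and include the error in \eqref{K2}. Since $\delta\le n^{-\kappa_3-13}$,
\begin{align*}
\delta_2\sigma&\le n^8\delta(1+n^{13}\delta\bar X)+n^{2-\kappa_3}\delta\bar X\\
&\le\tfrac12\delta_2\sigma+n^{9-\kappa_3}\delta\bar X .
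\end{align*}
Now $\delta_2\sigma=n^{19-\kappa_3}$. By \eqref{key}, $s_*\ge n^{10}/8$, and so $\|w(t_*)\|_\al\ge n$.

\medskip
\noindent{\bf The image is resolved.} Write $L=-\al^{-2}I+\mathcal K$, where $\mathcal K=\al^{-2}J-T_u-\mu JP_N$. The operator $\mathcal K$ maps $H^j$ to $H^{j+1}$ with moderate norm.

We claim that for $t\ge t_*-|I|/(j+1)$ there is a decomposition $w=w'+w''$ such that
$$\|w'\|_{H^j}/\bar X\quad\text{and}\quad\|w''\|_\al/(n^{13}\delta\bar X)\quad\text{are moderate}.$$
For $j=1$ take $w''=0$. To pass from $j$ to $j+1$, apply Duhamel's formula for the semigroup $e^{-t/\al^2}$, starting at $t_*-|I|/(j+1)$. The integral of $\mathcal Kw'$ is the new $w'$. The new $w''$ consists of the integral of $\mathcal Kw''$, the jumps, and the initial term. The initial term is negligible because $|I|\ge\al$. This proves the claim.

Take $j=p_3+4$. By \eqref{key},
$$\|(I-P_n)w(t_*)\|_\al\le n^{14}\delta\bar X\le4n^{14}s_* .$$
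The $\vp_i$ have moderate $H^j$ norms, so also
$$s_*\le C\|P_nw(t_*)\|_\al+n^{2-j}\bar X\le C\|P_nw(t_*)\|_\al+4n^{-2}s_* .$$
Together these give $\|w(t_*)\|_\al\le n^{20}\|P_nw(t_*)\|_\al$.
\end{proof}

\begin{proposition}\label{floq}
For small $\al$ there are an integer $j\ge1$ and a control $\tilde u$ of period $4j$ such that the propagator of $L-T_{\tilde u}$ over $[0,4j]$ has at least $N$ eigenvalues of modulus greater than $1$, counted with multiplicity.
\end{proposition}

\begin{proof}
Let $\mathcal M$ be the closure, in operator norm, of the set of propagators over $[0,4]$ of all controls supported in $(0,4)$. It is compact by \eqref{Ta} and the Arzel\`a-Ascoli theorem. Each of its elements is invertible and equals $e^{-4/\al^2}I$ plus a compact operator.

Start from any $N$-dimensional subspace of $P_nV$, and apply Lemma \ref{window} in successive windows, period after period. By \eqref{count}, the gain in the amplifying windows exceeds the loss in the ordinary ones. So in each period every vector of the current subspace is stretched by a factor of at least $2$.

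Let $\Sigma\subset\mathcal M^{\mathbb Z}$ be the set of sequences in which, for every $j$, each product of $j$ consecutive terms has $N$-th singular value at least $2^j$. It is compact and shift-invariant. It is nonempty, because it contains the limit points of the shifts of the sequence just constructed. Choose an ergodic invariant measure on $\Sigma$, and write $\mathcal U_j(\xi)$ for the product of the first $j$ terms of $\xi\in\Sigma$.

The cocycle is quasi-compact, so the multiplicative ergodic theorem \cite{Rue,LL} applies. There is a finite number $N'\ge N$ of Lyapunov exponents that are at least $\log2$. There is a corresponding measurable invariant splitting $V=V^+(\xi)\oplus V^-(\xi)$, with $\dim V^+=N'$. Moreover, there are numbers $1<z_-<z_0<z_+<2$ such that, for almost every $\xi$ and all large $j$,
$$\|(\mathcal U_j|_{V^+})^{-1}\|\le z_+^{-j},\qquad\|\mathcal U_j|_{V^-}\|\le z_-^j .$$

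Let $\Pi$ be the projection onto $V^+$ along $V^-$ at $\xi$, and $\Pi_j$ the one at the $j$-th shift of $\xi$. These projections lie in the separable space of compact operators. By Poincar\'e recurrence, for almost every $\xi$ we have $\Pi_j\to\Pi$ along a subsequence. Along it,
$$Z_j=\Pi\,\Pi_j+(I-\Pi)(I-\Pi_j)\to I .$$
The operator $Z_j\mathcal U_j$ commutes with $\Pi$. It has exactly $N'$ eigenvalues outside the circle $|z|=z_0^j$, and $z(Z_j\mathcal U_j-z)^{-1}$ is bounded on this circle uniformly in large $j$. So for all $Z$ on the segment from $I$ to $Z_j$, the spectrum of $Z^{-1}Z_j\mathcal U_j$ avoids the circle. Taking $Z=Z_j$, we see that $\mathcal U_j$ also has $N'$ eigenvalues outside it.

This property is stable under small perturbations. We may therefore replace the $j$ factors by propagators of actual controls. Concatenate these controls and extend periodically.
\end{proof}

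\section{Estimates of Dimensions of the Global Attractor}

\noindent For a smooth force of period $T$, the period map of \eqref{nsv} is a smooth map of $V$. The argument of \cite[Section 3]{KT} shows that it has a compact global attractor $\mathcal A$. This set consists of the values at $t=0$ of all solutions that are bounded on $\R$ (see \cite{CV}).

\begin{theorem}\label{dim}
Let $\nu>0$, and let $\ell\ge0$ be an integer. There are positive constants $C,c,\al_0$ with the following property. For every $0<\al<\al_0$ there is a smooth, divergence-free, time-periodic force $h$ with
$$\|h\|_{C^\ell(\Om\times\R)}\le C$$
for which \eqref{nsv} has a smooth periodic solution with at least $N=\lfloor\al^{-c}\rfloor$ Floquet multipliers outside the unit circle. The attractor $\mathcal A$ contains an embedded $N$-dimensional $C^1$ disk. In particular,
$$\dim_f\mathcal A\ge\dim_H\mathcal A\ge\dim_{\rm top}\mathcal A\ge N .$$
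\end{theorem}

\begin{proof}
We may take $\nu=1$. Apply Proposition \ref{floq} with $\mu=0$, and put $v=u+\tilde u$ and $h=g+\tilde g$. The bound on $h$ follows from Proposition \ref{ref}(a) and the definition of a control.

The point $v(0)$ is fixed by the period map, and the derivative there is the propagator in Proposition \ref{floq}. Its essential spectrum lies inside the unit disk. So the fixed point has a local unstable manifold of dimension at least $N$. The points of this manifold have bounded backward orbits, and hence belong to $\mathcal A$.
\end{proof}

Consequently, fewer than $N$ continuous scalar measurements, taken at one instant, cannot distinguish all states on $\mathcal A$. Observation in continuous time does not rescue the standard nudging algorithm \cite{AOT}. With $\nu=1$, this algorithm tries to recover $v$ from $P_Nv$ by solving
\begin{equation}\label{da}
z_t+Az+\al^2Az_t+B(z,z)=h-\mu P_N(z-v).
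\end{equation}

\begin{theorem}\label{nudge}
Let $\nu=1$, and let $\ell,C,c,\al_0,N$ be as in Theorem \ref{dim}. For each $0<\al<\al_0$ and $0\le\mu\le1/\al$ there are a smooth time-periodic force with $\|h\|_{C^\ell}\le C$ and a smooth periodic solution $v$ of \eqref{nsv} with the following property. The initial data for which the solution of \eqref{da} satisfies $\|z(t)-v(t)\|_\al\to0$ form a meagre subset of $V$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{floq} with the given $\mu$, and define $v$ and $h$ as before. All estimates above were uniform in $\mu$. The function $z=v$ solves \eqref{da}, and the linearization about it is $L-T_{\tilde u}$.

An orbit of the period map of \eqref{da} that converges to $v(0)$ eventually lies in the local center-stable manifold. This manifold has codimension at least $N$, so it is nowhere dense. The period map is a local diffeomorphism, and hence the union of the preimages of this manifold is meagre.
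\end{proof}

\begin{remark}
The construction gives $\|h\|_{C^j}\le C_j$ for $j\le\ell$, with $C_j$ independent of $\ell$. Let $\ell$ tend to infinity slowly as $\al\to0$. We obtain a sequence $\al_i\to0$ and forces $h_i$, bounded in every $C^j(\Om\times\R)$, for which the dimensions of the attractors tend to infinity.
\end{remark}

\begin{remark}
The force in Theorem \ref{dim} and its period depend on $\al$. The exponent $c$ is small, and we have not tried to optimize it. The theorem says nothing about steady forces, or about the weak attractor of the NS equations themselves. For steady forces the method would need a blow-up with a steady force. For $\al=0$ it would need a smooth solution, with quantitative bounds, that comes close to the singularity and then returns to rest.
\end{remark}

\end{document}
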